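\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\setlist{nolistsep}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\pa}{\mathbin{\square}}
\newcommand{\pb}{\mathbin{\lozenge}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\M}{\mathsf{M}}

\title{A characterization of groups with DTC ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the infinite groups $G$, of any cardinality, for which a single
ultrafilter determines the topological centre of $\beta G$.
Such an ultrafilter fails to exist precisely when $G$ has an FC subgroup $H$
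of finite index such that $H/Z(H)$ has finite exponent.
In particular some FC groups have one, which answers a question of Pachl and
Stepr\={a}ns.
We also prove that a single ultrafilter determines the topological centre of
$\ell^1(G)^{**}$ if and only if $G$ is not virtually FC.
\end{abstract}


\section{Introduction}

The two Arens products on $\M(\beta G)=\ell^1(G)^{**}$, for an infinite group $G$,
restrict to semigroup operations $\pa$ and $\pb$ on the space $\beta G$ of
ultrafilters on $G$.
An ultrafilter $v$ \emph{determines the topological centre} of $\beta G$,
or is a \emph{DTC ultrafilter}, if the only solutions $u\in\beta G$ of the equation
$u\pa v=u\pb v$ are the principal ultrafilters.
The notion comes from Dales, Lau and Strauss~\cite{DLS}.
They showed that two ultrafilters always suffice to determine the centre,
that one suffices for the free group on two generators,
and that one never suffices for an abelian group.
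Following Pachl and Stepr\={a}ns~\cite{PS}, we call an infinite group DTC(1)
if it has a DTC ultrafilter and DTC(2) if it does not.

The closest earlier work is~\cite{PS}, which ties the problem to FC groups,
those in which every conjugacy class is finite.
It is proved there that $G$ is DTC(2) if it has an FC subgroup $H$ of finite index
with $H/Z(H)$ of finite exponent, which covers the virtually BFC groups,
and that a countable group is DTC(1) if it is not virtually FC.
To our recollection the journal version~\cite{PSj} removes countability from the
second result.
We could not consult that version; we neither rely on this extension
nor claim it as new.
These results leave undecided the remaining virtually FC groups,
and Question~1 in~\cite{PS} asks whether all infinite FC groups are DTC(2).

We show that, on the contrary, all the undecided groups are DTC(1).
This gives a complete characterization (Theorem~\ref{th:main}):
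\emph{an infinite group is DTC(2) if and only if it has an FC subgroup $H$ of finite
index such that $H/Z(H)$ has finite exponent.}
It follows that Questions~1 and~2 in~\cite{PS} have negative answers.
Two other matters left open there are settled as well:
the countable DTC(1) groups form a Borel set,
and a group with a DTC(1) quotient is DTC(1).

The method of~\cite{PS} separates $u\pa v$ from $u\pb v$ by a set that does not
depend on $u$.
For FC groups that is impossible (Example~\ref{ex:product}).
Instead we construct $v$ for which all solutions of $u\pa v=p\pa u$ can be listed,
and then exclude the non-principal solutions of $u\pa v=u\pb v$ by means of an
automorphism of infinite order.

We also solve the corresponding problem for the algebra $\M(\beta G)$,
where the answer is different (Theorem~\ref{th:measures}):
\emph{some ultrafilter determines the topological centre of $\M(\beta G)$
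if and only if $G$ is not virtually FC.}
That supplies the amenable examples asked for in the comment following~\cite[12.22]{DLS}.


\section{Preliminaries}
    \label{sec:prelim}

Our reference for ultrafilters is~\cite{HS}.
A statement holds for \emph{$u$-almost all} $x$ if the set of $x$ satisfying it
belongs to the ultrafilter $u$.
The continuous extension $\beta X\to\beta Y$ of a mapping $f\colon X\to Y$ is again
written $f$.
We shall use the following fact~\cite[3.35]{HS}, valid for $f\colon X\to X$ and
$u\in\beta X$:
\begin{equation}
\label{eq:fixed}
f(u)=u \quad\Longrightarrow\quad f(x)=x \text{ for $u$-almost all } x .
\end{equation}
A number $N\in\omega$ is identified with $\{0,\dots,N-1\}$;
thus $S\setminus N=\{n\in S\mid n\geq N\}$ for $S\subseteq\omega$.

Throughout, $G$ is an infinite group, regarded as a subset of $\beta G$,
and $e$ is the identity element of any group.
For $g\in G$ and $u\in\beta G$, the images of $u$ under the left and right
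translations by $g$ are $gu$ and $ug$.
The two products are
\[
u\pa v:=\lim_{y\to u} yv , \qquad u\pb v:=\lim_{x\to v} ux .
\]
Both are associative, and both reduce to translation when a factor lies in $G$.
We write $v^k$ for the $k$-th power of $v$ with respect to $\pa$, with $v^0:=e$.

The centre of $G$ is $Z(G)$, the centralizer of $F\subseteq G$ is $C_G(F)$,
and the conjugacy class of $y$ is $[y]_G$.
The elements with finite conjugacy classes form a normal subgroup $\FC(G)$.
It is an FC group and contains every FC subgroup of finite index.
Hence $G$ is \emph{virtually FC}, meaning that it has an FC subgroup of finite index,
if and only if $\FC(G)$ has finite index.
In an FC group the centralizer of every finite set has finite index.

Two results of Pachl and Stepr\={a}ns enter the characterization.

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{PS}}]
    \label{th:PS}
\leavevmode
\begin{enumerate}
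\item\label{PS:index}
A subgroup of finite index in $G$ is DTC(1) exactly when $G$ is.
\item\label{PS:exponent}
If $G$ is an FC group and $G/Z(G)$ has finite exponent then $G$ is DTC(2).
\end{enumerate}
\end{theorem}

We also need several classical facts.
For the first three see~\cite[Ch.~4]{Rob}.
For the fourth, embed a countably infinite subgroup in a countable divisible group,
and extend the embedding to a homomorphism on the whole group.

\begin{lemma}
    \label{lem:classical}
\leavevmode
\begin{enumerate}
\item\label{cl:neumann}
(B.H.~Neumann) No group is a finite union of cosets of subgroups of infinite index.
\item\label{cl:locfin}
If $H$ is an FC group then $H/Z(H)$ is locally finite.
\item\label{cl:schur}
(Schur) If $H/Z(H)$ is finite then so is the commutator subgroup of $H$.
\item\label{cl:abelian}
Every infinite abelian group has a countably infinite quotient.
\end{enumerate}
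\end{lemma}

Our ultrafilters will be cluster points of nets $\{z_K\}_K$ in $G$,
where $K$ runs through the finite subsets of $G$ ordered by inclusion.
A cluster point of such a net contains the set $\{z_K\mid K\supseteq F\}$ for every
finite $F\subseteq G$.
Call the sets $Kz_K$ the \emph{blocks} of the net.
Say that the net is \emph{separated} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1}
$Kz_K\cap Lz_L=\emptyset$ whenever $K\neq L$;
\item\label{S2}
for each $g\in G$ there are only finitely many $y$ such that $y$ and $gy$ lie in two
different blocks, and only finitely many $y$ such that $y$ and $yg$ lie in two
different blocks.
\end{enumerate}
Disjoint translates of finite sets are a standard device in the study of topological
centres, and the next lemma is a variant of~\cite[Lemma~2.3]{PS}.

\begin{lemma}
    \label{lem:separated}
For each finite $K\subseteq G$ let $A_K\subseteq G$ be a set of cardinality $\card{G}$.
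Then there is a separated net such that $z_K\in A_K$ for all $K$.
\end{lemma}

\begin{proof}
List the finite subsets of $G$ without repetition as $K_\alpha$, $\alpha<\card{G}$.
Suppose the blocks $B_\gamma:=K_\gamma z_{K_\gamma}$ have been chosen for
$\gamma<\alpha$, and let $W_\alpha$ be their union.
The set $K_\alpha^{-1}W_\alpha W_\alpha^{-1}W_\alpha$ has cardinality less than
$\card{G}$, so we may choose $z_{K_\alpha}\in A_{K_\alpha}$ outside it.
Then
\begin{equation}
\label{eq:avoid}
B_\alpha\cap W_\alpha W_\alpha^{-1}W_\alpha=\emptyset .
\end{equation}
This gives~\ref{S1}, because $W_\alpha\subseteq W_\alpha W_\alpha^{-1}W_\alpha$.

Fix $g\in G$.
Say that $y$ has rank $\alpha$ if one of $y$, $gy$ lies in $B_\alpha$ and the other in
$W_\alpha$.
If some element has rank less than $\alpha$ then $g,g^{-1}\in W_\alpha W_\alpha^{-1}$,
and by~\eqref{eq:avoid} no element has rank $\alpha$.
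So all $y$ for which $y$ and $gy$ lie in different blocks have the same rank $\alpha$,
and belong to the finite set $B_\alpha\cup g^{-1}B_\alpha$.
The same argument, with $W_\alpha^{-1}W_\alpha$ in place of $W_\alpha W_\alpha^{-1}$,
applies to $y$ and $yg$.
\end{proof}

Given a separated net, let $W$ be the union of its blocks.
Define $\lambda,\rho\colon G\to G$ by
\[
\lambda(az_K):=a,\qquad \rho(az_K):=z_K \qquad\text{for } a\in K ,
\]
and by $\lambda(y):=y$, $\rho(y):=e$ for $y\notin W$.
Thus $y=\lambda(y)\rho(y)$ for all $y$.
Let $v$ be a cluster point of the net.
For each $a\in G$, and for $v$-almost all $z$, we have $az\in W$, $\lambda(az)=a$ and
$\rho(az)=z$.
Therefore
\begin{equation}
\label{eq:factor}
W\in u\pa v,\qquad \lambda(u\pa v)=u,\qquad \rho(u\pa v)=v
\qquad\text{for all } u\in\beta G .
\end{equation}


\section{Commuting ultrafilters}
    \label{sec:commuting}

For any $v\in\beta G$, the equation $u\pa v=p\pa u$ has the solutions $u=gv^k$,
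$p=gvg^{-1}$, where $g\in G$ and $k\in\omega$.
In this section we describe ultrafilters $v$ for which it has no others.
No assumption on conjugacy classes is needed yet.

A \emph{scale} on $G$ consists of a surjective homomorphism $q\colon G\to Q$,
finite subgroups $\{e\}=Q_0\subseteq Q_1\subseteq\dots$ whose union is $Q$,
and elements $b_n\in Q_{n+1}\setminus Q_n$ for $n\in\omega$.
Say that a net $\{z_K\}_K$ \emph{follows} the scale if for every $K$ there is $n$ with
$q(K)\subseteq Q_n$ and $q(z_K)=b_n$.

\begin{theorem}
    \label{th:commute}
Let $v$ be a cluster point of a separated net that follows a scale on $G$.
If $u,p\in\beta G$ and $u\pa v=p\pa u$ then there are $g\in G$ and $k\in\omega$ such
that $u=gv^k$ and $p=gvg^{-1}$.
\end{theorem}

Fix the scale, the net and $v$ for the rest of the section.
The proof counts digits in an expansion, in the way that binary supports are commonly
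used in $\beta\mathbb{N}$; see~\cite{HS}.

For each $n$ choose a set $T_n$ of representatives of the cosets $Q_nt$ in $Q_{n+1}$,
with $e,b_n\in T_n$.
For $y\in G$ there is a unique expansion $q(y)=t_0t_1t_2\cdots$ in which $t_n\in T_n$
for all $n$, and $t_n=e$ for all but finitely many $n$.
Put
\[
S(y):=\{n\in\omega\mid t_n\neq e\}, \qquad d(y):=\card{S(y)} .
\]
Multiplying on the left by an element of $Q_N$ changes only the factors
$t_0,\dots,t_{N-1}$.
Hence
\begin{equation}
\label{eq:left}
S(xy)\setminus N=S(y)\setminus N \qquad\text{when } q(x)\in Q_N .
\end{equation}
As the net follows the scale,
\begin{equation}
\label{eq:right}
S(a)\subseteq n \;\text{ and }\; S(az_K)=S(a)\cup\{n\}
\qquad\text{when } a\in K,\; q(z_K)=b_n .
\end{equation}
If $b_N\in q(K)$ and $q(z_K)=b_n$ then $n>N$.
So for every $N$,
\begin{equation}
\label{eq:high}
q(z)\in\{b_n\mid n\geq N\} \qquad\text{for $v$-almost all } z .
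\end{equation}

\begin{lemma}
    \label{lem:bounded}
If $u\pa v=p\pa u$ then $\lim_{y\to u}d(y)<\infty$.
\end{lemma}

\begin{proof}
Suppose the limit is infinite.
Since $\mathbb{R}/\mathbb{Z}$ is compact, there is $\tau\in[0,1)$ such that
$\sqrt{d(y)}+\tau$ converges to $1/2$ modulo $1$ along $u$.
Define $h\colon\omega\to\omega$ by $h(n):=\lfloor\sqrt{n}+\tau\rfloor$.
The inequality $\lvert\sqrt{n}-\sqrt{d}\rvert\leq\lvert n-d\rvert/\sqrt{d}$ shows that
for each $N\in\omega$, $u$-almost all $y$ satisfy
\begin{equation}
\label{eq:slow}
h(n)=h(d(y))\geq N
\qquad\text{for all } n\in\omega \text{ with } \lvert n-d(y)\rvert\leq N .
\end{equation}
Put $c(y):=\card{S(y)\setminus h(d(y))}$.
Of the two sets $\{y\mid c(y)\text{ is even}\}$ and $\{y\mid c(y)\text{ is odd}\}$,
let $E$ be the one that belongs to $u$.

Take any $x\in G$, and $N$ such that $q(x)\in Q_N$.
By~\eqref{eq:left}, $\lvert d(xy)-d(y)\rvert\leq N$ for all $y$.
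By~\eqref{eq:slow} and~\eqref{eq:left}, $c(xy)=c(y)$ for $u$-almost all $y$.
Thus $E\in xu$ for every $x$, and so $E\in p\pa u$.

Now take any $y\in E$ satisfying~\eqref{eq:slow} with $N=1$.
By~\eqref{eq:right} and~\eqref{eq:high}, for $v$-almost all $z$ the set $S(yz)$ is
obtained from $S(y)$ by adding one new element $n\geq h(d(y))$.
For such $z$ we have $h(d(yz))=h(d(y)+1)=h(d(y))$, and so $c(yz)=c(y)+1$.
Thus $E\notin yv$ for $u$-almost all $y$, and $E\notin u\pa v$.
This contradicts the hypothesis.
\end{proof}

For $u\in\beta G$ define
\[
r(u):=\min_{N\in\omega}\;\lim_{y\to u}\card{S(y)\setminus N}
\;\in\;\omega\cup\{\infty\} .
\]

\begin{lemma}
    \label{lem:rank}
Let $s\in\beta G$.
Then $r(gs)=r(s)$ for all $g\in G$.
If $W\in s$ and $\rho(s)=v$ then $r(s)=r(\lambda(s))+1$.
\end{lemma}

\begin{proof}
The limit in the definition of $r$ is non-increasing in $N$, so the first statement
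follows from~\eqref{eq:left}.
For the second, fix $N$.
By~\eqref{eq:high}, $s$-almost all $y$ lie in $W$ and satisfy $q(\rho(y))=b_n$ for
some $n\geq N$.
For those $y$, \eqref{eq:right} gives
$\card{S(y)\setminus N}=\card{S(\lambda(y))\setminus N}+1$.
Take the limit along $s$ and then the minimum over $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:commute}]
Call a pair $(p,u)$ of ultrafilters \emph{admissible} if $r(u)<\infty$ and
\[
W\in p\pa u,\qquad \lambda(p\pa u)=u,\qquad \rho(p\pa u)=v .
\]
Every solution of $u\pa v=p\pa u$ is admissible, by Lemma~\ref{lem:bounded}
and~\eqref{eq:factor}.
We prove the conclusion for all admissible pairs, by induction on $r(u)$.

First let $u=g\in G$, and put $s:=pg$.
Since $\lambda(s)=g$, we have $y=g\rho(y)$ for $s$-almost all $y$.
Hence $pg=g\rho(s)=gv$, which is the conclusion with $k=0$.

Now let $u\notin G$.
The set $P:=\{x\in G\mid W\in xu\}$ belongs to $p$.
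Fix $g\in P$ and put $u':=\lambda(gu)$.
If $x\in P$ then both $y$ and $xg^{-1}y$ lie in $W$ for $gu$-almost all $y$.
As $gu$ is non-principal, \ref{S2} shows that for $gu$-almost all $y$ they lie in the
same block, and then
\[
\rho(xg^{-1}y)=\rho(y),\qquad \lambda(xg^{-1}y)=xg^{-1}\lambda(y) .
\]
Therefore $\rho(xu)=\rho(gu)$ and $\lambda(xu)=xg^{-1}u'$ for all $x\in P$.
Passing to the limit as $x\to p$, we obtain
\[
v=\rho(p\pa u)=\rho(gu),\qquad u=\lambda(p\pa u)=p\pa(g^{-1}u') .
\]
With $p':=gpg^{-1}$, the second equality says that $p'\pa u'=gu$.
We know that $W\in gu$, $\lambda(gu)=u'$ and $\rho(gu)=v$,
and Lemma~\ref{lem:rank} gives $r(u)=r(gu)=r(u')+1$.
So $(p',u')$ is admissible and $r(u')<r(u)$.
By the induction hypothesis $u'=av^k$ and $p'=ava^{-1}$ for some $a\in G$ and
$k\in\omega$.
Consequently
\[
u=g^{-1}(p'\pa u')=(g^{-1}a)v^{k+1},\qquad p=(g^{-1}a)\,v\,(g^{-1}a)^{-1} .
\qedhere
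\]
\end{proof}


\section{FC groups}
    \label{sec:FC}

In this section $G$ is an FC group.
Our aim is the converse of Theorem~\ref{th:PS}\ref{PS:exponent}.

\begin{theorem}
    \label{th:FC}
If $G$ is an FC group and $G/Z(G)$ does not have finite exponent then $G$ is DTC(1).
\end{theorem}

The proof requires three lemmas.
For $u\in\beta G$ and $y\in G$ the mapping $x\mapsto xyx^{-1}$ has finite range,
so it is constant on a set in $u$.
Denote that constant by $\psi_u(y)$.
The mappings $\psi_u$ are the locally inner automorphisms familiar from the theory of
FC groups~\cite{Tom}.
The same construction, on one conjugacy class at a time, is used in the proof
of~\cite[Theorem~3.3]{PS}.

\begin{lemma}
    \label{lem:psi}
Let $u,v\in\beta G$.
\begin{enumerate}
\item\label{psi:coset}
For finite $F\subseteq G$, the set
$\{x\mid xyx^{-1}=\psi_u(y)\text{ for all }y\in F\}$ belongs to $u$ and is a left
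coset of $C_G(F)$.
\item\label{psi:aut}
$\psi_u$ is an automorphism of $G$ that maps each conjugacy class onto itself.
\item\label{psi:hom}
$\psi_{u\pa v}=\psi_u\circ\psi_v$.
\item\label{psi:swap}
$uy=\psi_u(y)u$ for all $y\in G$, and $u\pb v=\psi_u(v)\pa u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{psi:coset} is clear from the definition.
It shows that $\psi_u$ agrees with an inner automorphism on each finite set,
which yields~\ref{psi:aut} because conjugacy classes are finite.
For every $a$ we have $(ax)y(ax)^{-1}=a\psi_v(y)a^{-1}$ for $v$-almost all $x$,
and the right side equals $\psi_u(\psi_v(y))$ for $u$-almost all $a$.
That is~\ref{psi:hom}.
Finally $xy=\psi_u(y)x$ for $u$-almost all $x$, so $uy=\psi_u(y)u$, and
\[
u\pb v=\lim_{y\to v}\psi_u(y)u=\psi_u(v)\pa u .
\qedhere
\]
\end{proof}

Write $\Fix(\theta)$ for the subgroup of fixed points of an automorphism $\theta$.

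\begin{lemma}
    \label{lem:order}
If $G/Z(G)$ does not have finite exponent then there is $s\in\beta G$ such that
$\Fix(\psi_s^k)$ has infinite index in $G$ for every $k\geq1$.
\end{lemma}

\begin{proof}
The mapping $s\mapsto\psi_s$ from $\beta G$ to the product $\prod_{y\in G}[y]_G$ of
finite discrete spaces is continuous.
Its image $\Gamma$ is therefore compact, and the inner automorphisms $\psi_a$,
$a\in G$, are dense in $\Gamma$.
For $n\geq1$ the set $\Gamma_n:=\{\theta\in\Gamma\mid\theta^n=\mathrm{id}\}$ is closed,
since $\theta^n(y)$ depends only on the restriction of $\theta$ to $[y]_G$.

Suppose $\Gamma=\bigcup_n\Gamma_n$.
By the Baire category theorem some $\Gamma_n$ has nonempty interior in $\Gamma$.
So there are $a\in G$ and a finite $F\subseteq G$ such that $\Gamma_n$ contains every
element of $\Gamma$ that agrees with $\psi_a$ on $F$.
Let $C:=C_G(F\cup\{a\})$.
For $c\in C$ we have $\psi_{ac}\in\Gamma_n$, that is, $a^nc^n=(ac)^n\in Z(G)$.
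The case $c=e$ gives $a^n\in Z(G)$, and hence $c^n\in Z(G)$ for all $c\in C$.
If $m$ is the index of $C$ then $x^{m!}\in C$, and so $x^{m!\,n}\in Z(G)$,
for all $x\in G$.
This contradicts the hypothesis.

Thus some $\theta\in\Gamma$ has infinite order.
If $\Fix(\theta^k)$ had finite index, then $G$ would be generated by $\Fix(\theta^k)$
and a finite set.
All orbits of $\theta$ are finite, so a positive power of $\theta^k$ would fix that
set pointwise and would be the identity.
\end{proof}

\begin{lemma}
    \label{lem:quotient}
If $G/Z(G)$ is infinite then $G$ has a countably infinite, locally finite quotient.
\end{lemma}

\begin{proof}
We construct a strictly decreasing sequence of normal subgroups $C_n\supseteq Z(G)$
of finite index.
Start with $C_0:=G$.
Given $C_n$, choose $c\in C_n\setminus Z(G)$ and $y\in G$ not commuting with $c$,
and put $C_{n+1}:=C_n\cap C_G([y]_G)$.
The FC group $H:=G/\bigcap_nC_n$ is infinite, and is locally finite by
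Lemma~\ref{lem:classical}\ref{cl:locfin}.
It remains to find a countably infinite quotient of $H$.

The images $D_n$ of $C_n$ form a decreasing sequence of normal subgroups of finite
index in $H$, with trivial intersection.
For $y\in H$ there is $n$ such that the finite set $y^{-1}[y]_H$ meets $D_n$ only in $e$.
If $x\in D_n$ then $y^{-1}x^{-1}yx$ lies in both sets, so $x$ commutes with $y$.
Hence $H=\bigcup_nC_H(D_n)$.
If $T$ is a finite set with $TD_n=H$ then $Z(H)=C_H(D_n)\cap C_H(T)$,
so $Z(H)$ has finite index in $C_H(D_n)$.
It follows that $H/Z(H)$ is countable.
If it is infinite, we are done.
If it is finite, then $H$ has an infinite abelian quotient by
Lemma~\ref{lem:classical}\ref{cl:schur},
and Lemma~\ref{lem:classical}\ref{cl:abelian} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:FC}]
Let $\theta:=\psi_s$ be as in Lemma~\ref{lem:order}, and let $q\colon G\to Q$ be a
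homomorphism onto a countably infinite, locally finite group.
Fix an enumeration of $Q$.

We first construct a scale.
Starting from $Q_0:=\{e\}$, choose recursively elements $x_n\in G$ and finite subgroups
$Q_{n+1}$ of $Q$ so that
\begin{gather}
\label{eq:x1}
x_nyx_n^{-1}=\theta(y) \qquad\text{for } y\in[x_i]_G,\; i<n, \\
\label{eq:x2}
x_n\notin\Fix(\theta^{n!})\cup q^{-1}(Q_n) ,
\end{gather}
and $Q_{n+1}$ is generated by $Q_n$, $b_n:=q(x_n)$ and the $n$-th element of $Q$.
The choice of $x_n$ is possible: condition~\eqref{eq:x1} defines a coset of a subgroup
of finite index, and by Lemma~\ref{lem:classical}\ref{cl:neumann} such a coset is not
covered by the two subgroups of infinite index in~\eqref{eq:x2}.

Let $w\in\beta G$ be a cluster point of the sequence $\{x_n\}_n$, and put $\psi:=\psi_w$.
By~\eqref{eq:x1}, $\psi$ agrees with $\theta$ on each class $[x_n]_G$.
Hence $\psi^{n!}(x_n)\neq x_n$ by~\eqref{eq:x2}, and so
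\begin{equation}
\label{eq:moved}
x_n\notin\Fix(\psi^{m!}) \qquad\text{for } m\leq n .
\end{equation}

Next we construct a net.
For finite $K\subseteq G$ let $I_K$ be the set of all $n\geq\card{K}$ such that
$q(K)\subseteq Q_n$ and $x_nyx_n^{-1}=\psi(y)$ for all $y\in K$.
It is infinite, by Lemma~\ref{lem:psi}\ref{psi:coset} applied to $w$.
Define
\[
N_K:=C_G(K)\cap\ker q,\qquad E_K:=\Fix(\psi^{\card{K}!}),\qquad
A_K:=\bigcup_{n\in I_K}x_nN_K\setminus E_K .
\]
We claim that $\card{A_K}=\card{G}$.
By~\eqref{eq:moved}, $A_K$ contains the distinct elements $x_n$, $n\in I_K$,
which proves the claim for countable $G$.
Let $G$ be uncountable, and fix $n\in I_K$.
The subgroup $N_K$ has countable index, so $\card{N_K}=\card{G}$.
If $\card{N_K\cap E_K}=\card{G}$, the claim holds because
$x_n(N_K\cap E_K)\subseteq A_K$.
Otherwise $x_nN_K\cap E_K$, which is empty or a coset of $N_K\cap E_K$, has cardinality
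less than $\card{G}$, and then $\card{x_nN_K\setminus E_K}=\card{G}$.

By Lemma~\ref{lem:separated} there is a separated net with $z_K\in A_K$.
It follows the scale, since $q(z_K)=b_n$ for some $n\in I_K$.
Let $v$ be a cluster point of the net.
We have $z_Kyz_K^{-1}=\psi(y)$ for $y\in K$, and hence $\psi_v=\psi$.
If $1\leq k\leq\card{K}$ then $\psi^k(z_K)\neq z_K$, because $z_K\notin E_K$.
By~\eqref{eq:fixed},
\begin{equation}
\label{eq:aperiodic}
\psi^k(v)\neq v \qquad\text{for all } k\geq1 .
\end{equation}

To see that $v$ is a DTC ultrafilter, let $u\in\beta G$ satisfy $u\pa v=u\pb v$.
Then $u\pa v=\psi_u(v)\pa u$ by Lemma~\ref{lem:psi}\ref{psi:swap}.
Theorem~\ref{th:commute} provides $g\in G$ and $k\in\omega$ with $u=gv^k$ and
$\psi_u(v)=gvg^{-1}$.
On the other hand $\psi_u=\psi_g\circ\psi^k$ by Lemma~\ref{lem:psi}\ref{psi:hom},
so $\psi_u(v)=g\psi^k(v)g^{-1}$.
Thus $\psi^k(v)=v$.
By~\eqref{eq:aperiodic} we get $k=0$, and $u=g\in G$.
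\end{proof}


\section{Measures}
    \label{sec:measures}

Identify $\M(\beta G)$ with the dual of $\ell^\infty(G)$, and each ultrafilter with the
limit along it.
For $\mu\in\M(\beta G)$, $v\in\beta G$ and $f\in\ell^\infty(G)$ put
\[
(R_vf)(y):=\lim_{x\to v}f(yx) .
\]
The Arens products of $\mu$ and $v$ are then given by
\[
(\mu\pa v)(f)=\mu(R_vf),\qquad (\mu\pb v)(f)=\lim_{x\to v}\mu(R_xf) .
\]
They coincide when $\mu\in\ell^1(G)$.
Say that $v$ is a \emph{DTC ultrafilter for $\M(\beta G)$} if they coincide for no
other $\mu$.
Such $v$ is in particular a DTC ultrafilter for $\beta G$.

In the first half of the next proof, the use of Neumann's theorem to select the sets
$A_K$ is taken from~\cite[Theorem~4.3]{PS}.
Recovering $f$ from a function supported on the blocks is the usual factorization
technique for topological centres; cf.~\cite{Neu}.

\begin{theorem}
    \label{th:measures}
An infinite group $G$ has a DTC ultrafilter for $\M(\beta G)$ if and only if $G$ is
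not virtually FC.
\end{theorem}

\begin{proof}
Write $H:=\FC(G)$, and assume first that $H$ has infinite index.
For finite $K\subseteq G$ put
\[
A_K:=\{z\in G\setminus KH\mid zgz^{-1}\notin K^{-1}K\text{ for all }g\in K\setminus H\}.
\]
The complement of $A_K$ is a finite union of cosets of $H$ and of centralizers of
elements of $K\setminus H$.
All these subgroups have infinite index.
If $\card{A_K}<\card{G}$ then $A_K$ is either a finite union of cosets of $\{e\}$,
or an infinite set that generates a subgroup of infinite index.
Both are excluded by Lemma~\ref{lem:classical}\ref{cl:neumann}.
So Lemma~\ref{lem:separated} yields a separated net with $z_K\in A_K$.
Let $v$ be a cluster point of it.
Since $z_K\notin KH$, no coset of $H$ belongs to $v$.

Suppose that $\mu\pa v=\mu\pb v$ for some $\mu\notin\ell^1(G)$.
After subtracting $\sum_{y}\mu(1_{\{y\}})\delta_y\in\ell^1(G)$ and normalizing,
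we may assume that $\lVert\mu\rVert=1$ and that $\mu$ vanishes on finitely supported
functions.
The variation $m$ of $\mu$ is then a finitely additive probability on the subsets of
$G$ that vanishes on finite sets, and $\lvert\mu(f)\rvert\leq m(A)$ whenever
$\lvert f\rvert\leq1_A$.

For $g\in G$ let $W_g:=\bigcup\{Kz_K\mid g\in K\}\subseteq W$.
Given $f\in\ell^\infty(G)$ with $\lVert f\rVert\leq1$, put
$f':=1_{W_g}\cdot(f\circ\lambda)$.
Then $f'(yz_K)=f(y)$ whenever $g,y\in K$, so $R_vf'=f$ and
\[
\lvert\mu(f)\rvert=\lvert(\mu\pa v)(f')\rvert=\lvert(\mu\pb v)(f')\rvert
\leq\lim_{x\to v}m(W_gx^{-1}) .
\]
Taking the supremum over $f$, we get
\begin{equation}
\label{eq:mass}
\lim_{x\to v}m(W_gx^{-1})=1 \qquad\text{for every } g\in G .
\end{equation}
In particular the set $\{x\mid m(Wx^{-1})>2/3\}$ belongs to $v$.
It therefore has elements $x_0,x_1$ with $g:=x_0^{-1}x_1\notin H$.
By~\eqref{eq:mass} for this $g$, there is $x_2$ with $m(W_gx_2^{-1})>2/3$.
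The set
\[
Wx_0^{-1}\cap Wx_1^{-1}\cap W_gx_2^{-1}
\]
has positive measure, so it is infinite.
By~\ref{S2} it has an element $y$ for which $yx_0$, $yx_1$ and $yx_2$ lie in the same
block $Kz_K$.
Since $yx_2\in W_g$, we have $g\in K$ by~\ref{S1}.
Write $yx_0=az_K$ and $yx_1=bz_K$ with $a,b\in K$.
Then $z_Kgz_K^{-1}=a^{-1}b\in K^{-1}K$, contrary to $z_K\in A_K$.
Hence $v$ is a DTC ultrafilter for $\M(\beta G)$.

Now assume that $H$ has finite index, and take any $v\in\beta G$.
Then $v=gw$ for some $g\in G$ and $w\in\beta H$.
By Lemma~\ref{lem:classical}\ref{cl:locfin}, $H$ is an extension of an abelian group by
a locally finite one, and so it is amenable.
Thus the set $\mathcal{I}$ of means $\mu$ on $\ell^\infty(H)$ such that
$\mu\circ R_x=\mu$ for all $x\in H$ is nonempty, convex and weak$^*$ compact.
For $\mu\in\mathcal{I}$ and $x\in H$, Lemma~\ref{lem:psi}\ref{psi:swap} applied in $H$
gives
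\[
\mu\circ R_w\circ R_x=\mu\circ R_{wx}=\mu\circ R_{\psi_w(x)w}
=\mu\circ R_{\psi_w(x)}\circ R_w=\mu\circ R_w .
\]
So the affine weak$^*$ continuous mapping $\mu\mapsto\mu\circ R_w$ takes $\mathcal{I}$
into itself.
By the Markov--Kakutani theorem it has a fixed point $\mu$, and then
$\mu\pa w=\mu=\mu\pb w$.

For $f\in\ell^\infty(G)$ let $\nu(f)$ be the value of $\mu$ at the function
$y\mapsto f(yg^{-1})$ on $H$.
Then
\[
(\nu\pa v)(f)=(\mu\pa w)(f|_H)=(\mu\pb w)(f|_H)=(\nu\pb v)(f) .
\]
As $H$ is infinite and $\mu$ is invariant, the mean $\nu$ vanishes on finitely supported
functions.
Hence $\nu\notin\ell^1(G)$, and $v$ is not a DTC ultrafilter for $\M(\beta G)$.
\end{proof}


\section{Characterization}
    \label{sec:main}

We can now assemble the main result.

\begin{theorem}
    \label{th:main}
The following are equivalent for an infinite group $G$:
\begin{enumerate}
\item\label{main:a}
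$G$ is DTC(2).
\item\label{main:b}
$\FC(G)$ has finite index in $G$, and $\FC(G)/Z(\FC(G))$ has finite exponent.
\item\label{main:c}
$G$ has an FC subgroup $H$ of finite index such that $H/Z(H)$ has finite exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume~\ref{main:a}.
Then there is no DTC ultrafilter for $\M(\beta G)$, so $\FC(G)$ has finite index by
Theorem~\ref{th:measures}.
The FC group $\FC(G)$ is DTC(2) by Theorem~\ref{th:PS}\ref{PS:index},
and~\ref{main:b} follows from Theorem~\ref{th:FC}.
The implication \ref{main:b}$\Rightarrow$\ref{main:c} is trivial,
and \ref{main:c}$\Rightarrow$\ref{main:a} is Theorem~\ref{th:PS}.
\end{proof}

\begin{corollary}
A group that has a DTC(1) subgroup or a DTC(1) quotient is DTC(1).
\end{corollary}

\begin{proof}
Condition~\ref{th:main}\ref{main:c} passes to subgroups and to quotients.
\end{proof}

\begin{corollary}
    \label{cor:countable}
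Every DTC(1) group has a countable DTC(1) subgroup.
\end{corollary}

\begin{proof}
Let $G$ be DTC(1).
If $\FC(G)$ has infinite index, take $y_n$, $n\in\omega$, in distinct cosets of $\FC(G)$.
There is a countable subgroup $H$ that contains all $y_n$ and in which each
$y_m^{-1}y_n$, $m\neq n$, has infinitely many conjugates.
Then $\FC(H)$ has infinite index in $H$.
If $\FC(G)$ has finite index, then by Theorem~\ref{th:main} there are
$x_n,y_n\in\FC(G)$ with $x_n^ny_n\neq y_nx_n^n$ for every $n\geq1$.
They generate a countable FC group $H$ for which $H/Z(H)$ does not have finite exponent.
In both cases $H$ is infinite and fails~\ref{th:main}\ref{main:b}.
\end{proof}

\begin{corollary}
The group operations on $\omega$ that define DTC(1) groups form a Borel subset of
$\omega^{\omega\times\omega}$.
\end{corollary}

\begin{proof}
We have $y\in\FC(G)$ if and only if there is a finite set $F$ such that
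$x^{-1}yx\in F$ for all $x$.
Hence condition~\ref{th:main}\ref{main:b}, like the group axioms, can be written with
quantifiers that range only over $\omega$ and its finite subsets.
\end{proof}


\section{Examples}

\begin{example}
    \label{ex:product}
\emph{Restricted direct products of finite groups.}

Let $G=\bigoplus_{i\in I}H_i$ be the restricted direct product of infinitely many
nontrivial finite groups.
Then $G$ is an FC group and $G/Z(G)\cong\bigoplus_iH_i/Z(H_i)$.
By Theorem~\ref{th:main}, $G$ is DTC(1) if and only if the exponents of the groups
$H_i/Z(H_i)$ are unbounded.

For instance, let $H_p$ be the group of upper unitriangular $3\times3$ matrices over
$\mathbb{F}_p$, where $p$ runs through the primes.
Then $H_p/Z(H_p)$ has exponent $p$, so $G$ is a countable nilpotent FC group that is
DTC(1).
This answers Question~1 in~\cite{PS}.
By Theorem~\ref{th:measures}, $G$ has no DTC ultrafilter for $\M(\beta G)$.

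The same group answers Question~2 in~\cite{PS}, which asks whether every countable
DTC(1) group satisfies condition~(i) of~\cite[Theorem~4.1]{PS}.
By that theorem, the condition implies that there are $v\in\beta G\setminus G$ and a set
that belongs to $u\pa v$ for all $u\in\beta G$ but to $u\pb v$ for no
$u\in\beta G\setminus G$.
No FC group has such a set, because $v\pb v=\psi_v(v)\pa v$ by
Lemma~\ref{lem:psi}\ref{psi:swap}.
\end{example}

\begin{example}
\emph{A DTC(1) group whose countable quotients are all abelian.}

For each prime $p$ let $V_p$ be the space of finitely supported functions from an
uncountable set to $\mathbb{F}_p$, with the usual dot product.
Make $E_p:=V_p\times V_p\times\mathbb{F}_p$ a group by
\[
(a,b,c)(a',b',c'):=(a+a',\,b+b',\,c+c'+a\cdot b') .
\]
The centre of $E_p$ has order $p$ and equals the commutator subgroup,
and $E_p/Z(E_p)$ has exponent $p$.
So $G:=\bigoplus_pE_p$ is an FC group, and it is DTC(1) by Theorem~\ref{th:FC}.
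Every nontrivial normal subgroup of the nilpotent group $E_p$ contains $Z(E_p)$.
Hence every countable quotient of $G$ is abelian.
Thus subgroups cannot be replaced by quotients in Corollary~\ref{cor:countable},
even for FC groups.
\end{example}

\begin{example}
\emph{Amenable groups with a DTC ultrafilter for $\M(\beta G)$.}

The discrete Heisenberg group and the group of finitely supported permutations of
$\omega$ are amenable.
Neither is virtually FC~\cite[Examples 5.1 and 5.3]{PS}.
By Theorem~\ref{th:measures}, for each of them one ultrafilter determines the
topological centre of $\M(\beta G)$.
The existence of an amenable semigroup with this property was asked in the comment
following~\cite[12.22]{DLS}; see also~\cite[\S5]{PS}.
\end{example}


\section{Open problems}

Theorem~\ref{th:measures} deals with ultrafilters only,
and not with arbitrary elements of $\M(\beta G)$.

\begin{question}
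Are there an infinite FC group $G$ and $\nu\in\M(\beta G)$ such that
$\mu\pa\nu=\mu\pb\nu$ holds only for $\mu\in\ell^1(G)$?
\end{question}

The definitions in~\cite{DLS} apply to semigroups,
whereas our arguments depend on inverses and conjugation.

\begin{question}
For which infinite cancellative semigroups $S$ does a single ultrafilter determine the
topological centre of $\beta S$?
\end{question}


\end{document}
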